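# Modulation and estimation with a helper: an exact exponent and constant-gap bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khina and Merhav bounded the decay exponent of the $\alpha$-th moment of the estimation error when a parameter is sent over a Gaussian channel and a rate-limited helper describes the noise. With help at the receiver, we determine this exponent exactly for every $\alpha<1/2$ and every help rate above an explicit threshold. With help at the transmitter, we determine it to within $\alpha/(2e)$ for all parameter values. Our gap vanishes at high SNR, where the earlier gap diverges. With help at both ends, the relative gap is exponentially small in the help rate. We also correct two converse statements.

## 1. Setting and results

A parameter $u\in[0,1)$ is sent over $Y=X+Z$, where $Z\sim N(0,I_n)$. A helper sees $Z$ but not $u$. It produces a description $V(Z)$ taking at most $e^{nR_h}$ values, with $R_h>0$. The description goes to the transmitter (tx), the receiver (rx), or both. We write the optimal exponent as

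$$\limsup_{n\to\infty}-\frac1n\ln\inf_{\text{schemes}}\sup_u\mathbb E|\hat U-u|^\alpha=\alpha R_h+F .$$

There are two natural power constraints.

- The *expected* constraint of [1] is $\mathbb E\|X\|^2\le nS$ for every $u$. Under it we write $\bar F_{\rm tx}$ and $\bar F_{\rm both}$.
- The *hard* constraint is $\|X\|^2\le nS$ always. Under it we write $F_{\rm tx}$ and $F_{\rm both}$.

Clearly $F\le\bar F$. With receiver help the two constraints coincide, and we write $F_{\rm rx}$.

Put $C(x)=\frac12\ln(1+x)$, $C=C(S)$, $J(s)=\frac12(s-1-\ln s)$, and

$$W=\min_{s\ge1}\{\alpha C(S/s)+J(s)\},$$

$$E_0=\min_{g\ge0,\,s>0}\Big\{\alpha C(g^2S/s)+\tfrac12(1-g)^2S+J(s)\Big\}.$$

Here $E_0$ is Gallager's function at $\rho=\alpha$. It equals $\min_R\{\alpha R+E_{\rm sp}(R)\}$, where $E_{\rm sp}$ is the sphere-packing exponent without help. Note that $0<E_0\le W\le\alpha C$.

### Previous results

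The best bounds I know of are those of Khina and Merhav [1], which build on [2, 3]. Their achievability result (Theorem IV.3) is

$$F\ge F_{\rm KM}:=\alpha R_0,\qquad\text{where }\alpha R_0=E_a(R_0).$$

Here $E_a$ is an error exponent achievable without help. Their explicit choice is the larger of the random-coding and expurgated exponents. Their converse arguments give

$$\bar F_{\rm tx}\le\bar F_{\rm both}\le\alpha C,\qquad F_{\rm tx}\le F_{\rm both}\le W,\qquad F_{\rm rx}\le E_0. \tag{1}$$

The gap $W-F_{\rm KM}$ diverges as $S\to\infty$. Indeed, sphere packing gives $\alpha R_0\le S/(2e^{2R_0}-2)$, so $C-R_0\to\infty$, whereas $W=\alpha C-O(1)$.

Two related results concern channel coding. Lapidoth and Yan [5] show that with receiver help, the $\alpha$-th moment of the decoder's list size can tend to one at rates below $R_h+E_0/\alpha$. This controls the size of the list but not the distances between its members. Lapidoth, Wang and Yan [6] find the capacity when the helper also knows the message.

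### New results

**Theorem 1 (exact exponent).** If $0<\alpha<1/2$ and $R_h\ge 3C/(1-2\alpha)^2$, then

$$F_{\rm rx}=E_0\qquad\text{and}\qquad F_{\rm tx}\ge E_0 .$$

**Theorem 2 (all parameters).** For all $\alpha,S,R_h>0$,

$$0\le\alpha C-\bar F_{\rm tx}\le\alpha\min\Big\{\frac1{2e},\frac1{2S}\Big\},\qquad 0\le W-F_{\rm tx}\le\alpha\min\Big\{\frac1{2e},\frac{1+\alpha}{2S}\Big\}.$$

Also $\bar F_{\rm tx}\ge\alpha C/e$ and $F_{\rm tx}\ge W/e$. With $\vartheta=e^{-2R_h}/(1+2eR_h)$,

$$(1-\vartheta)\alpha C\le\bar F_{\rm both}\le\alpha C,\qquad(1-\vartheta)W\le F_{\rm both}\le W.$$

**Theorem 3 (strict improvement everywhere).** Suppose $E_a$ is continuous and strictly decreasing on $[0,C]$, as the explicit choice in [1] is. Then $F_{\rm tx}>F_{\rm KM}$ for all $\alpha,S,R_h>0$.

For example, take $R_h=1$, as in the plots of [1].

- At $S=0.1$ and $\alpha=0.3$, we obtain $F_{\rm rx}=0.0112\ldots$, while $F_{\rm KM}\approx0.0061$.
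- At $S=10$ and $\alpha=2$, we obtain $2.29\le\bar F_{\rm tx}\le2.40$, while $F_{\rm KM}\approx0.71$.
- With help at both ends, $F$ is determined to within $2.2\%$ for every $\alpha$ and $S$.

### Two corrections

The bounds (1) differ from the statements in [1] in two places.

First, Theorem IV.1 of [1] asserts $\bar F_{\rm tx}\le W$. This is false: in the second example, $W<1.91<\bar F_{\rm tx}$. The underlying bound [2, Theorem 2] changes the noise law, and this does not preserve an expected power constraint. The bound is valid under the hard constraint.

Second, the proof of Theorem IV.2 of [1] replaces the minimum of $\alpha R+E_{\rm sp}(R)$ by the common value of the two terms where they cross. That value is smaller than $E_0$, so Theorem 1 contradicts the printed statement. Without that step, the proof gives $F_{\rm rx}\le E_0$.

## 2. Preliminaries

### Proof of (1)

Because of these corrections, we include a proof. Let $U$ be uniform and let $P$ be the law of $(U,Z)$. Let $Q$ be another law under which $U$ is uniform. We may assume $\hat U\in[0,1]$. Jensen's inequality gives

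$$-\ln\mathbb E_P|\hat U-U|^\alpha\le D(Q\|P)-\alpha\,\mathbb E_Q\ln|\hat U-U|.$$

Since $\int_0^1|u-v|^{-1+1/n}du\le2n$, the Donsker–Varadhan inequality gives

$$-(1-1/n)\,\mathbb E_Q\ln|\hat U-U|\le I_Q(U;Y,V)+\ln 2n .$$

For receiver help, let $Q$ make $Y=gX+\sqrt s\,N$, with $N$ standard Gaussian and independent of $U$. Then $D(Q\|P)\le n[(1-g)^2S/2+J(s)]$ and $I_Q\le n[C(g^2S/s)+R_h]$. This proves $F_{\rm rx}\le E_0$.

For help at both ends, let $Z\sim N(0,sI_n)$ be independent of $U$ under $Q$, so that $D(Q\|P)=nJ(s)$. Given $V$, the input and the noise are independent. Hence

$$I_Q=h(Y|V)-h(Z|V)\le n[C(S/s)+R_h],$$

provided $\mathbb E_Q\|X\|^2\le nS$. This holds for every $s$ under the hard constraint, and for $s=1$ under the expected constraint. ∎

### Two uses of one channel symbol

The first lemma is flash helping [4], in the modular form used in [5, 6]. In both lemmas the input satisfies $x^2\le S$.

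**Lemma 1.** With one channel use and $q$-ary help at either end, the receiver can learn a $q$-ary message of the transmitter without error. Alternatively, it can learn any $q$-ary function of the noise.

*Proof.* Send $\sqrt S\,a/q$ with $a\in\{0,\dots,q-1\}$. Modulo $q$, we have $\lfloor qY/\sqrt S\rfloor=a+w$, where $w=\lfloor qZ/\sqrt S\rfloor$. A helper at the receiver sends either $w$ or the desired function $\psi$ of the noise. A helper at the transmitter sends $w-\psi$. A transmitter with message $m$ then uses $a=m-(w-\psi)$, and the receiver obtains $m+\psi$. Take $\psi=0$ or $m=0$. ∎

Since $R_h>0$, a bounded amount of extra help or energy can be paid for with $O(1)$ idle channel uses. We do this without further comment. In particular, Lemma 1 gives $F_{\rm tx}\ge F_{\rm rx}$.

**Lemma 2.** For any $N$, one channel use simulates a channel $a\mapsto a\oplus w$ on $\mathbb F_2^N$, where $w$ is a function of the noise sample. The simulation fails only on a set of noise values of arbitrarily small probability.

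*Proof.* Send $\sqrt S\sum_{i\le N}a_iq^{-i}$ for a large integer $q$. Let $w$ consist of the parities of the first $N$ base-$q$ digits of the fractional part of $Z/\sqrt S$. If none of these digits equals $q-1$, no carry occurs, and the corresponding digits of $Y/\sqrt S$ have parities $a\oplus w$. The fractional part has bounded density, so the failure probability is $O(N/q)$. ∎

## 3. Proof of Theorem 1

It remains to show that $F_{\rm rx}\ge E_0$.

The transmitter sends leading bits of $u$ block by block, and each block comes with $b$ help bits. About $\log_2$ of the likelihood rank of the true codeword are used as checks. The rest deliver further bits of $u$.

The helper does not know the codeword, so it adds together the contributions it would make under all hypotheses. A receiver testing the correct hypothesis can cancel the other contributions. The helper also simulates the receiver under each hypothesis, and adds checks when a wrong path has survived for long. This simulated feedback is delayed, so that it never depends on data the receiver has not yet read.

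### 3.1 The base code

Fix a large $k$. Put $\mu=\lfloor kE_0/(\alpha\ln2)\rfloor$ and $M=2^\mu$. For a code $x(1),\dots,x(M)$, let $G(m|y)$ be the rank of $m$ when the codewords are ordered by distance from $y$, with ties broken by index. The next lemma is a standard guessing bound (compare [7]).

**Lemma 3.** There are distinct codewords in $\mathbb R^k$, each of energy $kS$, such that $\mathbb E\,G(m|x(m)+Z)^\alpha\le e^{o(k)}$ for uniform $m$.

*Proof.* Choose the codewords independently and uniformly on the sphere. Write $Y=gX+Y^\perp$ with $Y^\perp\perp X$ and $\|Y^\perp\|^2=ks$. Then $g\sim N(1,1/(kS))$ and $ks\sim\chi^2_{k-1}$ are independent. So $(g,s)$ satisfies a large deviation principle with rate function $(1-g)^2S/2+J(s)$.

A cap of half-angle $\theta\le\pi/2$ has normalized area at most $\sin^{k-1}\theta$. Thus another codeword beats $X$ with probability at most $e^{-(k-1)C(g_+^2S/s)}$. By concavity,

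$$\mathbb E\,G^\alpha\le1+M^\alpha\,\mathbb E\,e^{-\alpha(k-1)C(g_+^2S/s)}.$$

By Varadhan's lemma the last expectation is $e^{-kE_0+o(k)}$. Finally, $M^\alpha\le e^{kE_0}$. ∎

Let $B$ be a large integer. We will let $B\to\infty$ first and then $k\to\infty$. Set $\gamma=1/(1-2\alpha)$, $H=\sum_{i\le M}1/i$, and

$$b=\lceil2\gamma\mu\rceil,\qquad h=\lfloor(1-\alpha)b\rfloor-\lceil\log_2(HM)\rceil,\qquad L=\lceil\tfrac54\gamma B\rceil .$$

Then $h=(\gamma+o_k(1))\mu$. For $a\ge1$, put $\ell(a)=\min\{h,\log_2a\}$.

### 3.2 The transmitter

A *hypothesis* is a string $\omega=(m_1,\dots,m_B,d)$ of $K=B\mu+Lb$ bits. Each $m_j$ has $\mu$ bits and $d$ has $Lb$ bits. For $B<j\le L$, let $m_j$ be a fixed dummy value. Superscripts denote prefixes. Two hypotheses *agree to $(j,p)$* if they have the same $m^j$ and the same $d^p$.

There are $L$ rounds. In round $j\le B$, the transmitter sends $x(m_j)$, which meets noise $z_j\in\mathbb R^k$. For $j>B$, $z_j$ is empty.

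Every round $j$ also has *slots*, one for each possible triple $(m^j,d^p,q)$ with $0\le p\le q\le\min\{p+b,Lb\}$. A slot $\sigma$ is a $b$-bit channel with additive noise $w_j[\sigma]$. A hypothesis *fills* the slot if $m^j$ and $d^p$ are its own prefixes. It then inputs $d_{p+1},\dots,d_q$ followed by zeros. It inputs zero in all other slots.

By Lemma 2, all slots together take one channel use, with failure probability at most $2^{-K}$. Barring that failure, the receiver observes $X(\omega)+\zeta$. Here $X(\omega)$ collects all inputs, $\zeta=(z_j,w_j)_{j\le L}$, and addition in the slots is modulo 2.

### 3.3 The helper

Partition the range of $z^j$ into cubes so small that translation by $(x(m_i)-x(m_i'))_{i\le\min(j,B)}$ changes the cube whenever $m^j\ne m'^j$. Let $\chi_j$ assign independent uniform $b$-bit strings to the cubes, independently for each $j$. These functions will be fixed at the end.

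We define pointers $p_j(\omega,\zeta)$ and help strings $V_j(\zeta)\in\mathbb F_2^b$ recursively, for all $\omega$ and $\zeta$ at once. Start with $p_0=0$ and $V^0$ empty. Round $j$ has four steps.

1. **Rank checks.** For $j\le B$, put $r_j=\lceil\log_2(H\,G(m_j|x(m_j)+z_j))\rceil$. For $j>B$, put $r_j=0$.

2. **Extra checks.** For $1\le i<j$, let $\tau=\tau(i,j)=i-1+\lfloor\alpha(j-i)\rfloor$, so $\tau<j$. Call $i$ an *alarm* if some $\omega'$ agrees with $\omega$ to $(i-1,p_{i-1}(\omega,\zeta))$, has $m_i'\ne m_i$, and satisfies
$$V^\tau(\zeta+X(\omega)-X(\omega'))=V^\tau(\zeta).$$
Put $c_j=\lfloor\ell(j-i+1)\rfloor$ for the smallest alarm $i$, and $c_j=0$ if there is no alarm.

3. **Pointer.** Put $p_j=p_{j-1}+b-r_j-c_j$.

4. **Help.** Let $\Sigma_j(\zeta)$ be the set of slots $(m^j,d^{p_{j-1}},p_j)$ obtained as $\omega$ varies. Put
$$V_j(\zeta)=\chi_j(z^j)\oplus\bigoplus_{\sigma\in\Sigma_j(\zeta)}w_j[\sigma].$$

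The helper sends $V^L(\zeta)$, which does not depend on $\omega$.

Quantities of round $j$ depend only on the noise in rounds up to $j$. Among the functions $\chi$, the quantities $c_j$, $p_j$ and $\Sigma_j$ depend only on $\chi^{j-1}$. The choice of $h$ gives

$$\alpha b\le p_j-p_{j-1}\le b. \tag{2}$$

The next lemma says that unread data have no effect.

**Lemma 4.** Suppose $\omega$ and $\tilde\omega$ agree to $(j,p_{j-1}(\omega,\zeta))$, and put $\Delta=X(\omega)-X(\tilde\omega)$. Then:

- (a) $p_j(\tilde\omega,\zeta)=p_j(\omega,\zeta)$.
- (b) $p_j(\eta,\zeta+\Delta)=p_j(\eta,\zeta)$ for every hypothesis $\eta$.
- (c) $V_j(\zeta+\Delta)\oplus V_j(\zeta)$ consists of the bits of $d\oplus\tilde d$ in positions $p_{j-1}(\omega,\zeta)+1,\dots,p_j(\omega,\zeta)$, followed by zeros.

*Proof.* Use induction on $j$. For $t<j$, the induction hypothesis implies the following.

> $(*)$ Suppose $\eta$ and $\eta'$ agree to $(t,p_t(\eta,\xi))$. Then under noise $\xi$ they have the same pointers through round $t$. Moreover, adding $\pm(X(\eta)-X(\eta'))$ to $\xi$ changes neither $V^t$ nor the pointers of any hypothesis through round $t$.

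The sign is immaterial because, through round $t$, the difference lies entirely in the binary slots.

Fix $i<j$ and let $\tau=\tau(i,j)$. Let $\eta$ and $\eta'$ agree to $(i-1,p_{i-1}(\eta,\zeta))$, and put $\xi=\zeta+X(\eta)-X(\eta')$. By $(*)$, $p_{i-1}(\omega,\xi)=p_{i-1}(\omega,\zeta)$. The two sides of (2) now give

$$p_\tau(\omega,\xi)\le p_{i-1}(\omega,\zeta)+\alpha(j-i)b\le p_{j-1}(\omega,\zeta).$$

So $(*)$ applies to $\omega$ and $\tilde\omega$, with noise $\xi$ and $t=\tau$. It gives

$$V^\tau(\xi\pm\Delta)=V^\tau(\xi). \tag{3}$$

Taking $\eta'=\eta$ shows that (3) also holds for $\xi=\zeta$.

By (3) with the plus sign, each test in step 2 has the same outcome for $(\eta,\zeta+\Delta)$ as for $(\eta,\zeta)$. By (3) with $\eta=\omega$ and the minus sign, each test has the same outcome for $(\tilde\omega,\zeta)$ as for $(\omega,\zeta)$. In both comparisons, $(*)$ shows that the earlier pointers are the same, and hence so are the admissible competitors. The rank checks are also the same. This proves (a) and (b).

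By (b) and $(*)$, $\Sigma_j(\zeta+\Delta)=\Sigma_j(\zeta)$. Suppose $\omega$ fills the slot that $\eta$ contributes to this set. Then the two agree to $(j,p_{j-1}(\eta,\zeta))$, so by (a) and $(*)$ they contribute the same slot. Thus $\omega$ fills exactly one slot of $\Sigma_j(\zeta)$, namely its own. The same holds for $\tilde\omega$, with the same slot. This proves (c). ∎

### 3.4 The receiver's list

Fix the true pair $(\omega,\zeta)$, so that only $\chi$ is random. For each $\eta$, the receiver can compute $\zeta_\eta=X(\omega)+\zeta-X(\eta)$. It therefore knows the nested lists

$$\mathcal C_j=\{\eta:V^j(\zeta_\eta)=V^j(\zeta)\},$$

all of which contain $\omega$.

**Lemma 5.** If $\eta\in\mathcal C_j$, then the members of $\mathcal C_j$ with the same $m^j$ as $\eta$ are exactly the hypotheses that agree with $\eta$ to $(j,p_j(\eta,\zeta_\eta))$.

*Proof.* This is trivial for $j=0$. Let $\eta\in\mathcal C_{j-1}$. By induction, the members $\tilde\eta$ of $\mathcal C_{j-1}$ with the same $m^j$ are those that agree with $\eta$ to $(j,p_{j-1}(\eta,\zeta_\eta))$. By Lemma 4(a) and (b), they share the value $p_j(\tilde\eta,\zeta_{\tilde\eta})$. By Lemma 4(c), one of them lies in $\mathcal C_j$ if and only if

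$$\text{the last }(r_j+c_j)(\eta,\zeta_\eta)\text{ bits of }V_j(\zeta_\eta)\oplus V_j(\zeta)\text{ vanish.} \tag{4}$$

In that case, membership prescribes exactly the data bits in positions $p_{j-1}+1,\dots,p_j$. ∎

Say that two hypotheses *branch at $i$* if their messages first differ at $m_i$. Let $\eta\in\mathcal C_{j-1}$. By Lemma 5, $i$ is an alarm for $(\eta,\zeta_\eta)$ in round $j$ exactly when $\mathcal C_{\tau(i,j)}$ contains a hypothesis that branches from $\eta$ at $i$.

It follows that $c_j(\eta,\zeta_\eta)$ is the same for all $\eta\in\mathcal C_{j-1}$. Indeed, if $\eta$ and $\omega$ branch at $i_0<j$, then $i_0$ is an alarm for both, and their alarms below $i_0$ coincide. Otherwise all their alarms coincide. From now on, $c_j$ denotes this common value.

Let $N_j$ be the number of distinct prefixes $m^j$ in $\mathcal C_j$. Given $\chi^{j-1}$, a wrong prefix satisfies (4) with probability $2^{-r_j-c_j}$, because $\chi_j$ is evaluated on two different cubes. The extensions of a given prefix have distinct ranks, so $\sum2^{-r_j}\le1$ over those extensions. Hence

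$$\mathbb E[N_j-1\mid\chi^{j-1}]\le N_{j-1}2^{-c_j}. \tag{5}$$

Let $\mathcal U=\{j:N_j\ge2\}$, and write $c(A)=\sum_{j\in A}c_j$. We have

$$N_j\,2^{c_j\mathbf 1\{j\in\mathcal U\}}\le1+2(N_j-1)2^{c_j}.$$

By (5), the right side has conditional expectation at most $3N_{j-1}$. Thus $3^{-j}N_j2^{c(\mathcal U\cap[1,j])}$ is a supermartingale starting at 1, and

$$\mathbb E\,2^{c(\mathcal U)}\le3^L. \tag{6}$$

### 3.5 The cost of delayed feedback

Checks continue for some time after an ambiguity has disappeared. The next lemma bounds this cost.

**Lemma 6.** $\sum_{j\le L}c_j\le c(\mathcal U)/\alpha+O_\alpha(L)$, where the implied constant depends only on $\alpha$.

*Proof.* For $i\le B$, let $a_i\ge0$ be the largest $a\le L-i+1$ such that $\mathcal C_{i-1+a}$ contains a hypothesis branching from $\omega$ at $i$. Then the interval $I_i=[i,i+a_i-1]$ lies in $\mathcal U$. Also, $i<j$ is an alarm in round $j$ exactly when $\lfloor\alpha(j-i)\rfloor\le a_i$. So for $a_i\ge1$,

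$$c(I_i)\ge\sum_{a=1}^{a_i}\lfloor\ell(a)\rfloor\ge a_i(\ell(a_i)-3). \tag{7}$$

The last step uses $\ell(a)\ge\ell(a_i)-\log_2(a_i/a)$ and $a_i!\ge(a_i/e)^{a_i}$.

Now let $j\notin\mathcal U$ have smallest alarm $i$. Then $j-i<(a_i+1)/\alpha$. If $a_i=0$, then $c_j\le\log_2(2/\alpha)$. Otherwise, charge $c_j$ to the maximal interval $\mathcal R$ of $\mathcal U$ that contains $I_i$.

Let $A\le|\mathcal R|$ be the largest $a_{i'}$ with $i'\in\mathcal R$ and $i'\le B$. A round $j$ charged to $\mathcal R$ lies after $\mathcal R$, at distance at most

$$j-(i+a_i-1)\le(1/\alpha-1)A+2/\alpha .$$

It also satisfies $c_j\le\ell(A)+\log_2(3/\alpha)$. By (7), the total charge to $\mathcal R$ is at most

$$(1/\alpha-1)A\,\ell(A)+O_\alpha(A)\le(1/\alpha-1)\,c(\mathcal R)+O_\alpha(|\mathcal R|).$$

Sum over $\mathcal R$ and add $c(\mathcal U)$. ∎

### 3.6 The estimation error

Identify hypotheses with $K$-bit integers. The receiver outputs any $\hat\omega\in\mathcal C_L$.

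If $N_L\ge2$, then $I_i=[i,L]$ for some $i\le B$. The first inequality in (7) then gives $c(\mathcal U)\ge h(L-B-2^h)$. By (6),

$$2^{\alpha K}\Pr(N_L\ge2)\le 3^L\,2^{\alpha K-h(L-B-2^h)}.$$

As $B\to\infty$, the binary logarithm of the right side, divided by $B\mu$, tends to $\alpha-\gamma/4+o_k(1)$. This is negative for large $k$, because $4\alpha(1-2\alpha)\le1/2$. So this event contributes at most 1 to $\mathbb E|\hat\omega-\omega|^\alpha$. So does the failure event of Lemma 2.

If $N_L=1$, Lemma 5 gives $|\hat\omega-\omega|\le2^{Lb-p_L}=2^{\sum_j(r_j+c_j)}$. By (6) and Lemma 6,

$$\mathbb E_\chi2^{\alpha\sum_jc_j}\le e^{O_\alpha(L)}\qquad\text{for every }(\omega,\zeta).$$

For uniform $\omega$, the $r_j$ are independent, do not depend on $\chi$, and satisfy $2^{r_j}\le2HG$. Since $H=O(k)$ and $L=O_\alpha(B)$, Lemma 3 yields

$$\mathbb E|\hat\omega-\omega|^\alpha\le e^{kB\,o_k(1)}.$$

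Fix functions $\chi$ for which this bound holds.

To pass to the worst case, keep the half of the hypotheses with the smallest risk. Assign them, in increasing order, to the cells of a uniform quantizer of $[0,1)$ with $2^{K-1}$ cells. The receiver maps $\hat\omega$ to the number of retained integers below it. This map is 1-Lipschitz, so every $u$ has risk at most $2^{-\alpha K}e^{kB\,o_k(1)}$.

The scheme has used $Lb\ln2\le(\frac52\gamma^2+o(1))\,kBC$ nats of help, which is less than $kBR_h$. Let $q=\lfloor e^{kBR_h}2^{-Lb}\rfloor$. Send $\lfloor qu\rfloor$ by Lemma 1, and apply the scheme to the fractional part of $qu$. This divides the risk by $q^\alpha$.

The blocklength is $kB+2$. Letting $B\to\infty$ gives the exponent

$$\alpha R_h+\frac{\alpha\mu\ln2}{k}-o_k(1),$$

which tends to $\alpha R_h+E_0$ as $k\to\infty$. ∎

## 4. Proof of Theorem 2

Here the helper points to a subspace in which a lattice code corrects the actual noise, whichever message is sent.

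Making an $N$-ary function of the noise known at both ends costs $\kappa\ln N$ nats of help. With help at both ends, $\kappa=1$. With transmitter help, $\kappa=2$ suffices by Lemma 1. Let $D(\lambda\|\theta)$ be the binary divergence, and define

$$\Gamma_\kappa(S)=\sup\Big\{\frac\lambda2\ln\frac S\theta-\frac\kappa2D(\lambda\|\theta):\ 0<\theta\le\lambda<1,\ \frac\kappa2D(\lambda\|\theta)<R_h\Big\}.$$

Note that $\Gamma_\kappa(S/t)\ge\Gamma_\kappa(S)-\frac12\ln t$ for $t\ge1$. We will prove

$$\bar F\ge\alpha\Gamma_\kappa(S),\qquad F\ge\inf_{s\ge1}\{\alpha\Gamma_\kappa(S/s)+J(s)\}. \tag{8}$$

### 4.1 Codes whose failures the helper can foresee

We use the Minkowski–Hlawka theorem (see [8]). Let $f$ be continuous with compact support in $\mathbb R^k$, where $k\ge2$, and let $v,\epsilon>0$. Then some lattice $\Lambda$ of covolume $v$ satisfies $\sum_{x\in\Lambda\setminus\{0\}}f(x)\le v^{-1}\int f+\epsilon$.

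**Lemma 7.** For $k\ge2$ and $A,r>0$, there is a lattice in $\mathbb R^k$ with the following properties.

- Some translate of it has at least $(A/r)^k/12$ points of norm at most $A$.
- Its open Voronoi cell $\mathcal V$ contains at least a quarter of every centered sphere of radius at most $r$.

*Proof.* Let $\mathcal B$ be the centered ball of radius $4^{1/k}r$, and let $v$ be its volume. Apply the theorem with covolume $3v$ to $f(x)=\operatorname{vol}(\mathcal B\cap(\mathcal B+x))$, whose integral is $v^2$. We obtain a lattice for which at least half of $\mathcal B$ lies in no other lattice translate of $\mathcal B$. That half lies in $\mathcal V$.

Since $\mathcal V$ is convex, the fraction of a centered sphere lying in $\mathcal V$ is nonincreasing in the radius. The ball of radius $r$ is a quarter of $\mathcal B$ by volume. So the fraction at radius $r$ is at least $1/2-1/4$. Averaging over translates gives the point count. ∎

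**Lemma 8.** Fix $s\ge1$ and $\epsilon>0$. For large $n$ there are a code of length $n+2$ and a set $\mathcal E\subset\mathbb R^n$ with the following properties.

- The code meets the hard constraint and has at least $e^{n(R_h+\Gamma_\kappa(S/s)-\epsilon)}$ messages.
- The Gaussian measure of $\mathcal E$ is doubly exponentially small.
- Every message is decoded correctly whenever the first $n$ noise samples $z$ satisfy $\|z\|^2\le ns$ and $z\notin\mathcal E$.

*Proof.* Choose $\lambda,\theta$ nearly optimal for $\Gamma_\kappa(S/s)$, and write $D=D(\lambda\|\theta)$. Let $\Pi$ project onto the first $k=\lceil\lambda n\rceil$ coordinates. Apply Lemma 7 with $A^2=nS$ and $r^2=ns\theta$.

Fix $z\neq0$ with $\|z\|^2\le ns$, and let $O$ be a Haar orthogonal matrix. The vector $\Pi Oz$ is spherically symmetric, and $\|\Pi Oz\|^2/\|z\|^2$ has the $\mathrm{Beta}(k/2,(n-k)/2)$ law. By Stirling's formula, this law has density $e^{-nD/2+o(n)}$ on $[\theta-1/n,\theta]$. Hence, uniformly in $z$,

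$$\Pr(\Pi Oz\in\mathcal V)\ge e^{-nD/2-o(n)}.$$

Take $N=\lceil e^{n(D/2+\delta)}\rceil$ independent matrices $O_i$, with $\delta>0$ small. All of them fail for $z$ with probability at most $\exp(-e^{n\delta/2})$. By Fubini's theorem, we can fix the matrices so that the set $\mathcal E$ of such $z$ has Gaussian measure at most this value.

The helper announces to both ends an index $i$ with $\Pi O_iz\in\mathcal V$. The transmitter sends $O_i^{\mathsf T}(x,0)$, where $x$ is one of the points supplied by Lemma 7. The receiver recovers $x$ from $\Pi O_iY=x+\Pi O_iz$. By Lemma 1, the remaining $nR_h-\kappa\ln N$ nats of help carry a further message. The total rate is at least

$$R_h+\frac\lambda2\ln\frac{S}{s\theta}-\frac\kappa2D-\kappa\delta-o(1).\qquad∎$$

### 4.2 Proof of (8)

In both cases, $u$ is quantized uniformly to the number of available messages. We use the Chernoff bound $\Pr(\|Z\|^2>ns)\le e^{-nJ(s)}$ for $s\ge1$.

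**Hard constraint.** Let $s_l=e^{l\epsilon}$ for $0\le l\le l_0$. The helper announces to both ends the least $l\ge1$ with $\|Z\|^2\le ns_l$, or $l_0$ if there is none. The code of Lemma 8 for $s_l$ is then used. Apart from doubly exponentially small terms, the risk is at most

$$e^{-nJ(s_{l_0})}+\sum_{l=1}^{l_0}e^{-nJ(s_{l-1})}\,e^{-\alpha n(R_h+\Gamma_\kappa(S/s_{l-1})-2\epsilon)}.$$

Take $l_0$ large, and then let $\epsilon\to0$.

**Expected constraint.** We use rare high-power transmissions, a standard device in feedback coding (see [9]). Take the code of Lemma 8 with $s=1+\epsilon$. The helper announces to both ends whether $\|Z\|^2>ns$ or $Z\in\mathcal E$. This event has exponentially small probability.

On this event, the transmitter instead uses a code of the same size with minimum distance $2\sqrt{ns'}$, where $s'$ is a large constant. Greedy packing gives such a code with energy $O(n)$, so the extra expected energy is $o(1)$. A decoding error now requires $\|Z\|^2\ge ns'$. The risk is therefore at most

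$$e^{-\alpha n(R_h+\Gamma_\kappa(S)-2\epsilon)}+e^{-nJ(s')}.$$

Take $s'$ large and let $\epsilon\to0$. This proves (8).

### 4.3 Evaluating the bounds

**Transmitter help.** Letting $\lambda=\theta\to1$ gives $\Gamma_2(S)\ge\frac12\ln S\ge C-1/(2S)$. For $S<e$, the choice $\lambda=\theta=S/e$ gives $\Gamma_2(S)\ge S/(2e)$. Since $\ln(1+S)\le\min\{S,(1+S)/e\}$, we obtain for every $S$

$$\Gamma_2(S)\ge C(S)-\frac1{2e},\qquad\Gamma_2(S)\ge\frac{C(S)}e .$$

Substituting these bounds into (8) proves all the transmitter claims except the one involving $(1+\alpha)/(2S)$. For that claim, note that $\frac\alpha2\ln(S/s)+J(s)$ is minimized at $s=1+\alpha$. Using the same $s$ in the definition of $W$ gives

$$W-F_{\rm tx}\le\frac\alpha2\ln\Big(1+\frac{1+\alpha}S\Big)\le\frac{\alpha(1+\alpha)}{2S}.$$

**Help at both ends.** Take $\lambda=S/(1+S)$ and $\theta=\lambda a$, with $a=e^{-2R_h/\lambda}$. This choice is feasible because $D(\lambda\|\theta)<\lambda\ln(1/a)=2R_h$. It gives

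$$\Gamma_1(S)\ge C+\frac{1-\lambda}2\ln(1-\lambda a)\ge C\Big(1-\frac a{1+S}\Big),$$

where we used $\ln(1-\lambda a)\ge a\ln(1-\lambda)$. Since $e^x\ge ex$, we have $(1+S)e^{2R_h/S}\ge1+2eR_h$, and so $a/(1+S)\le\vartheta$. Thus $\Gamma_1(S)\ge(1-\vartheta)C(S)$ for every $S$. Together with (8) and (1), this completes the proof. ∎

## 5. Proof of Theorem 3

We use the Landau–Shepp inequality [10]. If $\mathcal D$ is convex and $\Pr(Z\in\mathcal D)\ge\Phi(a)$ with $a\ge0$, then $\Pr(Z\in t\mathcal D)\ge\Phi(ta)$ for all $t\ge1$. Here $\Phi$ is the standard normal distribution function.

Write $f=F_{\rm KM}=\alpha R_0>0$ and $s=1+f$. By Lemma 1, send the leading $nR_h$ nats of $u$ without error. The helper also tells both ends whether $\|Z\|^2\le ns$. The rescaled remainder of $u$ is quantized and sent with an ordinary code whose maximal error probability has exponent $E_a$, under nearest-neighbor decoding. It suffices to show that each of the two cases contributes to the risk of the remainder with exponent greater than $f$.

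If $\|Z\|^2>ns$, use rate $R_0-\delta$. The contribution has exponent at least

$$\min\{\alpha(R_0-\delta)+J(s),\ E_a(R_0-\delta)\},$$

which exceeds $f$ for small $\delta>0$.

If $\|Z\|^2\le ns$, use rate $R_0+\delta$. The quantization error contributes with exponent $\alpha(R_0+\delta)>f$.

It remains to bound decoding errors in this second case. The decoding regions are convex. By Landau–Shepp, under noise variance $1/t\le1$ the error exponent is at least $tE_a(R_0+\delta)$. On $\{\|z\|^2\le ns\}$, the ratio of the $N(0,I_n)$ density to the $N(0,I_n/t)$ density is at most $e^{n[(t-1)s-\ln t]/2}$. So decoding errors contribute with exponent at least

$$tE_a(R_0+\delta)-\tfrac12[(t-1)s-\ln t].$$

At $\delta=0$ and $t=1$, this expression equals $f$, and its derivative in $t$ is $f/2>0$. Choose $t$ slightly above 1, and then $\delta>0$ small. ∎

## 6. What remains open

The exact exponent with transmitter help at finite SNR is not determined here. Neither is $F_{\rm rx}$ for $\alpha\ge1/2$ or for small help rates. The scheme of Theorem 1 is an existence result: it uses exponentially many digits of one noise sample, which the model allows but a physical system would not.
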